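\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title[Mean values of cubic $L$-functions]{A short proof of the mean value formulas for cubic $L$-functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formulas of David, Florea and Lal\'in for the first moment of cubic $L$-functions of genus $g$ over $\F_q[T]$. One argument covers both $q\equiv 2\pmod 3$ and $q\equiv 1\pmod 3$. It gives the error term $O(q^{7g/8+\eps g})$, which matches the original one in the first case and improves it in the second. The only deep input is the Riemann Hypothesis for curves. The theory of metaplectic Eisenstein series is replaced by a recurrence which follows from Euclid's algorithm.
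\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the sum of the central values $L_q(1/2,\chi)$ over the primitive cubic characters $\chi$ of $\F_q[T]$ of genus $g$, with $q$ fixed and $g$ large. The family depends on whether $q\equiv1\pmod 3$ (the Kummer setting) or $q\equiv 2\pmod 3$ (the non-Kummer setting). David, Florea and Lal\'in \cite{DFL} found an asymptotic formula in each setting, and our purpose is to prove both formulas by one simpler argument.

The first moment of quadratic $L$-functions goes back to Jutila \cite{Jutila}, and over $\F_q[T]$ it is known with a secondary term by work of Florea \cite{Florea}. For cubic characters, Luo \cite{Luo} treated a thin family over the Eisenstein field, and Baier and Young \cite{BY} treated the full family over $\mathbb Q$. The exponent $37/38$ in the error term of \cite{BY} was lowered to $7/8$ by Gao and Zhao \cite{GZ} under the Lindel\"of hypothesis.

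The difficulty with cubic characters is that their root numbers are cubic Gauss sums. In \cite{DFL}, the generating series of these sums is studied through the metaplectic theory of Hoffstein \cite{Hoffstein} and Patterson \cite{Patterson}. Its functional equation leads to a convexity bound, and its residues are found with the periodicity theorem. Hong and Fang \cite{HF} gave a shorter proof in the non-Kummer setting, modelled on \cite{GZ}, and remarked that the Kummer setting can be handled similarly. They avoid the residues by applying Bochner's tube theorem to a double Dirichlet series, but they quote the convexity bound from \cite{DFL}. By refining that method and using the residues from \cite{DFL}, Hong \cite{Hong} has recently isolated a secondary term of size $q^{5g/6}$ in the non-Kummer setting, with error $O(q^{23g/28+\eps g})$. We do not pursue secondary terms here.

To state the results, let $|f|=q^{\deg f}$ and $\zeta_q(s)=(1-q^{1-s})^{-1}$, and let $L_q(s,\chi)=\sum_f\chi(f)|f|^{-s}$, summed over monic $f\in\F_q[T]$. The letter $P$ denotes a monic irreducible polynomial of $\F_q[T]$. The genus of $\chi$ is that of the associated cyclic cubic extension of $\F_q(T)$. In the non-Kummer setting the genus is always even, and the main term involves the product
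\[
\mathcal A(x)=\prod_{\deg P\ \mathrm{odd}}\frac1{1+x^{\deg P}}\prod_{\deg P\ \mathrm{even}}\frac{1+2x^{\deg P/2}(1-|P|^{-3/2})}{(1+x^{\deg P/2})^2},
\]
which converges absolutely for $|x|<1/q$.

\begin{thm}\label{thm-nK}
Let $q\equiv2\pmod3$ be a prime power. For even $g$,
\[
\sum_{\substack{\chi\ \mathrm{primitive\ cubic}\\ \mathrm{genus}(\chi)=g}}L_q(1/2,\chi)=\frac{\zeta_q(3/2)}{\zeta_q(3)}\,\mathcal A(q^{-2})\,q^{g+2}+O\big(q^{\frac{7g}8+\eps g}\big).
\]
\end{thm}

For the Kummer setting, let $\xi=e^{2\pi i/3}$ and
\[
\mathcal D(x,y)=\prod_P(1-x^{\deg P})(1-y^{\deg P})\Big(1+(x^{\deg P}+y^{\deg P})(1-|P|^{-3/2})\Big),
\]
which converges absolutely for $|x|,|y|<q^{-1/2}$.

\begin{thm}\label{thm-K}
Let $q\equiv1\pmod3$ be a prime power, and let $\chi_3$ be a character of $\F_q^*$ of order $3$. Then
\[
\sum_{\substack{\chi\ \mathrm{primitive\ cubic}\\ \mathrm{genus}(\chi)=g\\ \chi|_{\F_q^*}=\chi_3}}L_q(1/2,\chi)=C_{\mathrm K,1}\,g\,q^{g+1}+C_{\mathrm K,2}\,q^{g+1}+O\big(q^{\frac{7g}8+\eps g}\big),
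\]
where $C_{\mathrm K,1}=\frac13\zeta_q(3/2)\mathcal D(\frac1q,\frac1q)$ and
\[
C_{\mathrm K,2}=\frac{\zeta_q(3/2)}3\left(2\mathcal D(\tfrac1q,\tfrac1q)-\frac1q\,\frac{d}{dx}\mathcal D(x,x)\Big|_{x=1/q}-2\re\frac{\xi^{g+1}\mathcal D(\frac1q,\frac\xi q)}{1-\xi}\right).
\]
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{DFL}, where $\mathcal A(x)$ and $\mathcal D(x,y)$ are written $\mathcal A_{\mathrm{nK}}(x,q^{-3/2})$ and $\mathcal D_{\mathrm K}(x,y,1)$. There $q$ is assumed odd, and the exponent in the Kummer error term is $\frac{1+\sqrt7}4=0.911\ldots$ instead of $\frac78$.

We now describe the proof, ignoring factors $q^{\eps d}$. Consider the part of the moment in which $\chi$ has conductor of degree $d$ and $f$ has degree $d-b$. Summing over $\chi$ first and using the Riemann Hypothesis bounds it by
\begin{equation}\label{intro}
q^{5d/6+b/6}+q^{d-b/2},
\end{equation}
where the first term comes from the cubes $f$ and the second from the non-cubes. The second term is the smaller one when $d\le4b$. Now fix $b$ and form the generating series in $d$. After Poisson summation and a sieve, this series is built from rational functions which have no poles in $|u|<q^{-5/6}$ and whose numerators have degree about $4b$. It is therefore controlled by its coefficients with $d$ up to about $4b$, and it follows that the first term of \eqref{intro} is a valid bound for every $d$. So the terms with $b<d/4$ contribute $O(q^{7d/8})$. In the remaining terms the non-cubes contribute $O(q^{7d/8})$, and the cubes give the main term.

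Thus all we need to know about the generating series of Gauss sums is a denominator and the degree of the numerator, and we obtain these from Euclid's algorithm in Section \ref{sec-GS}. We use no functional equation, residue formula or convexity bound for this series, and no analytic continuation in several variables. Apart from textbook facts, we quote only cubic reciprocity and Weil's bound for character sums over primes.

Several ingredients come from earlier work. The division into cubes, non-cubes and a dual term, the expression of root numbers by Gauss sums, and the sieve in Lemma \ref{sieve} follow \cite{BY,DFL}. The rationality of the Gauss sum series is due to Hoffstein \cite{Hoffstein}, and the local relations which remove coprimality conditions are in \cite{Patterson,DFL}. The idea that the residues can be avoided by combining the two expansions of the moment is that of \cite{GZ,HF}. As far as we know, what is new is the elementary proof of rationality (Lemma \ref{euclid}) and the truncation argument of Section \ref{sec-dual}, which shows that rationality suffices.

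\section{Notation and setting}

Let $q$ be a power of a prime $p\ne3$. Put $Q=q$ in the Kummer setting and $Q=q^2$ in the non-Kummer setting, so that $Q\equiv1\pmod3$. We write $\M_q$ for the set of monic polynomials in $\F_q[T]$ and $\M_{q,n}$ for those of degree $n$ (an empty set if $n<0$). We use the same notation over $\F_Q$, where $|F|_Q=Q^{\deg F}$ and monic primes are called $\pi$. The coefficient of $u^d$ in a power series $X$ is $[u^d]X$. Implied constants depend only on $q$ and on a small $\eps>0$.

For $x\in\F_q((1/T))$, let $e_q(x)=\exp(2\pi i\tr_{\F_q/\F_p}(x_1)/p)$, where $x_1$ is the coefficient of $1/T$ in $x$. We define $e_Q$ in the same way. If $\deg x<0$ and $b\ge0$, then
\begin{equation}\label{orth}
\sum_{\substack{h\in\F_q[T]\\ \deg h<b}}e_q(hx)=\begin{cases}q^b&\text{if }\deg x<-b,\\0&\text{otherwise,}\end{cases}
\end{equation}
where the sum includes $h=0$.

Identify the cube roots of unity in $\F_Q$ with those in $\C$ by a fixed isomorphism. The cubic residue symbol on $\F_Q[T]$ is defined by $\chi_\pi(a)\equiv a^{(|\pi|_Q-1)/3}\pmod\pi$ and $\chi_{FF'}=\chi_F\chi_{F'}$. For $F\in\M_Q$, the character $\chi_F$ modulo $F$ is principal exactly when $F$ is a cube, and $\chi_F(-1)=1$. For $c\in\F_Q^*$ put $\chi_3(c)=c^{(Q-1)/3}$. In the Kummer setting we choose the isomorphism so that this is the character in Theorem \ref{thm-K}.

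We quote two results. The first is cubic reciprocity \cite[Chapter 3]{Rosen}:
\begin{equation}\label{rec}
\chi_F(cH)=\chi_3(c)^{\deg F}\chi_H(F)\qquad(F,H\in\M_Q,\ c\in\F_Q^*).
\end{equation}
The second is a consequence of Weil's Riemann Hypothesis for curves \cite[proof of Theorem 4.8]{Rosen}. If $\psi$ is a non-principal character modulo $H\in\M_Q$, then
\begin{equation}\label{weil}
\sum_{\deg\pi=n}\psi(\pi)\ll\deg(H)\,Q^{n/2}.
\end{equation}

\subsection{Primitive cubic characters}\label{sec-char}

Let $\cC_d$ be the set of primitive characters of $\F_q[T]$ of order dividing $3$ whose conductor has degree $d$. Thus $\cC_0$ contains only the trivial character. Since $p\ne3$, conductors are square-free. There are two characters of conductor $P$, conjugate to each other, if $|P|\equiv1\pmod3$, and none otherwise. In particular
\begin{equation}\label{count}
|\cC_d|\le[u^d](1-qu)^{-2}=(d+1)q^d.
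\end{equation}
Let $a_P(h)$ be the sum of $\chi(h)$ over the cubic characters of conductor $P$. It is real, and $|a_P(h)|\le2$. By the Riemann--Hurwitz formula, a nontrivial $\chi\in\cC_d$ has genus $d-2$ if it is trivial on $\F_q^*$, and genus $d-1$ otherwise.

In the Kummer setting, each $\chi\in\cC_d$ is uniquely of the form $\chi_{F_1}\overline{\chi_{F_2}}$, where $F_1,F_2\in\M_q$ and the conductor $F_1F_2$ is square-free of degree $d$.

In the non-Kummer setting, let $\sigma$ be the nontrivial automorphism of $\F_Q/\F_q$, acting on coefficients. It inverts the cube roots of unity, so $\chi_{F^\sigma}(a^\sigma)=\overline{\chi_F(a)}$. The primes with $|P|\equiv1\pmod3$ are those of even degree. They split as $P=\pi\pi^\sigma$, and $\chi_\pi,\chi_{\pi^\sigma}$ restrict to the two characters of conductor $P$. Hence each $\chi\in\cC_d$ is the restriction of $\chi_F$ for a unique $F\in\M_Q$ such that $FF^\sigma$ is square-free of degree $d$, and its conductor is $FF^\sigma$. For such $F$, and for coprime $D\in\M_q$ and $h\in\F_q[T]$, we have
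\begin{equation}\label{real}
\chi_F(F^\sigma)=1,\qquad\chi_D(h)=1.
\end{equation}
Indeed, applying $\sigma$, and \eqref{rec} in the first case, shows that these cube roots of unity are real.

\subsection{The Poisson summation formula}

For $\chi\in\cC_d$ of conductor $M$, let
\[
\gamma(\chi)=q^{-d/2}\sum_{a\bmod M}\chi(a)e_q(a/M).
\]
For $b\in\Z$ and $h\in\F_q[T]$, put $w_b(h)=e_q(-h/T^b)$ if $h\ne0$ and $\deg h<b$, and $w_b(h)=0$ otherwise. On its support, $w_b(h)$ depends only on the coefficient of $T^{b-1}$ in $h$. From this and \eqref{orth} we get
\begin{equation}\label{w}
w_b(rh)=w_{b-\deg r}(h)\quad(r\in\M_q),\qquad\Big|\sum_hw_b(h)\Big|\le1.
\end{equation}
The following standard form of the functional equation does not distinguish between even and odd characters.

\begin{lem}\label{poisson}
For $d\ge1$, $\chi\in\cC_d$ and $b\in\Z$,
\[
q^{-(d-b)/2}\sum_{f\in\M_{q,d-b}}\chi(f)=q^{-b/2}\,\gamma(\chi)\sum_hw_b(h)\overline\chi(h).
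\]
\end{lem}

\begin{proof}
Both sides vanish for $b\le0$, so let $b\ge1$. By primitivity, $q^{d/2}\gamma(\chi)\overline\chi(h)=\sum_{\deg a<d}\chi(a)e_q(ah/M)$ for every $h$, including $h=0$. The right side of the lemma is therefore
\[
q^{-(d+b)/2}\sum_{\deg a<d}\chi(a)\sum_{\deg h<b}e_q\big(h(a/M-T^{-b})\big).
\]
By \eqref{orth}, the inner sum is $q^b$ if $a\in\M_{q,d-b}$ and zero otherwise.
\end{proof}

\subsection{Generalized cubic Gauss sums}

For $0\ne V\in\F_Q[T]$ and $F\in\M_Q$ we use the normalized sum
\[
G(V,F)=|F|_Q^{-1/2}\sum_{a\bmod F}\chi_F(a)e_Q(aV/F).
\]

\begin{lem}\label{gauss}
\begin{itemize}
\item[(i)] If $(a,F)=1$, then $G(aV,F)=\overline{\chi_F}(a)G(V,F)$. If $(F_1,F_2)=1$, then $G(V,F_1F_2)=G(V,F_1)G(VF_1,F_2)$.
\item[(ii)] Let $\pi\nmid V$, $0\le j\le2$ and $i\ge1$. Then $G(V\pi^j,\pi^i)=0$ unless $i=j+1$, and
\[
|G(V,\pi)|=1,\qquad G(V\pi,\pi^2)=|\pi|_Q^{1/2}\,\overline{G(V,\pi)},\qquad G(V\pi^2,\pi^3)=-|\pi|_Q^{1/2}.
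\]
In particular, for $(V,F)=1$, $|G(V,F)|$ is $1$ if $F$ is square-free and $0$ otherwise.
\item[(iii)] Write $\chi\in\cC_d$ as in Section \ref{sec-char}, and let $0\ne h\in\F_q[T]$ be coprime to its conductor. Then $\gamma(\chi)\overline\chi(h)$ equals $G(h,F_1)\overline{G(h,F_2)}$ in the Kummer setting and $G(h,F)$ in the non-Kummer setting.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first identity is a change of variable. For the second, write the residues modulo $F_1F_2$ as $a_1F_2+a_2F_1$. This gives $G(V,F_1)G(V,F_2)$ times $\chi_{F_1}(F_2)\chi_{F_2}(F_1)$, and this factor is $\overline{\chi_{F_2}}(F_1)$ by \eqref{rec}.

(ii) If $i\le j$, the exponential is trivial and $\chi_\pi^i$ is non-principal, so the sum vanishes. If $i\ge j+2$, the shift $a\mapsto a+t\pi^{i-j-1}$ multiplies the sum by $e_Q(tV/\pi)$ for any $t$, so it vanishes again. If $i=j+1$, the sum before normalization is $|\pi|_Q^j\sum_{a\bmod\pi}\chi_\pi(a)^{j+1}e_Q(aV/\pi)$. The last sum is a Gauss sum over a finite field for $j=0$, its complex conjugate for $j=1$, and $-1$ for $j=2$.

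(iii) By (i) we may take $h=1$. In the Kummer setting, the residues $a_1F_2+a_2F_1$ give $\gamma(\chi)=\chi_{F_1}(F_2)\overline{\chi_{F_2}}(F_1)G(1,F_1)\overline{G(1,F_2)}$, and we apply \eqref{rec}. In the non-Kummer setting, $a\mapsto aF^\sigma+a^\sigma F$ is a bijection from $\F_Q[T]/(F)$ to $\F_q[T]/(FF^\sigma)$, and $e_q(x+x^\sigma)=e_Q(x)$. Hence $\gamma(\chi)=\chi_F(F^\sigma)G(1,F)$, and we apply \eqref{real}.
\end{proof}

\section{Averages of cubic Gauss sums}\label{sec-GS}

For $0\ne h\in\F_Q[T]$, consider the power series
\[
\tilde\Psi(h,u)=\sum_{\substack{F\in\M_Q\\(F,h)=1}}G(h,F)u^{\deg F}.
\]
The next proposition is the only fact about it that we use.

\begin{prop}\label{rational}
The series
\[
(1-Q^{5/2}u^3)\prod_{\pi\mid h}\big(1-(Q^{1/2}u^3)^{\deg\pi}\big)\cdot\tilde\Psi(h,u)
\]
is a polynomial of degree at most $2\deg h+4$.
\end{prop}

We first treat the sum without the condition $(F,h)=1$, and then impose that condition one prime at a time.

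\subsection{A recurrence from Euclid's algorithm}

A \emph{ball of level} $n\in\Z$ is a set $I=\{x\in\F_Q((1/T)):\deg(x-x_0)<-n\}$. We sum the residue symbol over the fractions in $I$ with denominator of degree $d$:
\[
C_I(d)=\sum_{F\in\M_{Q,d}}\ \sum_{\substack{a\in\F_Q[T]\\a/F\in I}}\chi_F(a).
\]

\begin{lem}\label{euclid}
If $I$ has level $n$, then $C_I(d+3)=Q^4C_I(d)$ for all $d>\max(n,0)$.
\end{lem}

\begin{proof}
Translating $I$ by a polynomial does not change $C_I$, and a ball of negative level is a finite disjoint union of balls of level $0$. So we may assume that $n\ge0$ and $I\subseteq\{\deg x<0\}$. We use induction on $n$. Let $d>n$.

Suppose first that $0\in I$, which is automatic for $n=0$. The numerator $a=0$ contributes nothing. The other numerators are $a=cH$, with $c\in\F_Q^*$ and $H$ monic of degree less than $d-n$. By \eqref{rec},
\[
C_I(d)=\sum_{c\in\F_Q^*}\chi_3(c)^d\sum_{\deg H<d-n}\ \sum_{F\in\M_{Q,d}}\chi_H(F).
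\]
The inner sum is $Q^d\phi(\ell)/|\ell|_Q$ if $H=\ell^3$, where $\phi$ is Euler's function, and it is zero if $H$ is not a cube. For $i\ge1$ we have $\sum_{\ell\in\M_{Q,i}}\phi(\ell)/|\ell|_Q=Q^i-Q^{i-1}$ by \cite[Proposition 2.7]{Rosen}. The sum over $\ell$ telescopes, leaving
\[
C_I(d)=Q^{d+\lfloor(d-n-1)/3\rfloor}\sum_{c\in\F_Q^*}\chi_3(c)^d,
\]
which satisfies the recurrence.

Suppose now that $0\notin I$. Then all elements of $I$ have the same leading term $cT^{-j}$, with $1\le j\le n$. For $x,x_0$ of degree $-j$ we have $\deg(c/x-c/x_0)=\deg(x-x_0)+2j$. So $x\mapsto c/x$ maps $I$ bijectively onto a ball $I'$ of level $n-2j$, whose elements have leading term $T^j$. Consequently the substitution $a=cH$ matches the pairs $(F,a)$ in $C_I(d)$ with the pairs $(H,F)\in\M_{Q,d-j}\times\F_Q[T]$ such that $F/H\in I'$. By \eqref{rec},
\[
C_I(d)=\chi_3(c)^d\,C_{I'}(d-j).
\]
Since $\max(n-2j,0)$ is smaller than both $n$ and $d-j$, the induction hypothesis applies to the right side.
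\end{proof}

\subsection{Proof of Proposition \ref{rational}}

For square-free $R\in\M_Q$ and $0\ne W\in\F_Q[T]$, put
\[
\Psi_R(W)=\sum_{\substack{F\in\M_Q\\(F,R)=1}}G(W,F)u^{\deg F},\qquad z_\pi=(Q^{1/2}u^3)^{\deg\pi},
\]
and let $W_R$ be the largest monic divisor of $W$ coprime to $R$. We claim that
\begin{equation}\label{claim}
(1-Q^{5/2}u^3)\prod_{\pi\mid R}(1-z_\pi)\cdot\Psi_R(W)
\end{equation}
is a polynomial of degree at most $\deg W_R+2\deg R+4$. The proposition is the case $W=h$, $R=\prod_{\pi\mid h}\pi$.

Let $R=1$. The function $x\mapsto e_Q(Wx)$ is constant on balls of level $\deg W+1$. So $Q^{d/2}[u^d]\Psi_1(W)$ is a linear combination of the $C_I(d)$ for such balls, with coefficients independent of $d$. Lemma \ref{euclid} gives $[u^{d+3}]\Psi_1(W)=Q^{5/2}[u^d]\Psi_1(W)$ for $d\ge\deg W+2$, which is the claim.

We now pass from $R$ to $R\pi$, where $\pi\nmid R$. Write $W=V\pi^j$ with $\pi\nmid V$. By Lemma \ref{gauss}(i), $\Psi_{R\pi}(V\pi^j)$ depends only on $j$ modulo $3$, so we may take $0\le j\le2$. Put $\alpha=G(V,\pi)u^{\deg\pi}$ and $\beta=G(V\pi,\pi^2)u^{2\deg\pi}$, so that $\alpha\beta=z_\pi$. Sorting the $F$ by the power of $\pi$ dividing them, we get from Lemma \ref{gauss}
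\begin{align*}
\Psi_R(V)&=\Psi_{R\pi}(V)+\alpha\Psi_{R\pi}(V\pi),\\
\Psi_R(V\pi)&=\Psi_{R\pi}(V\pi)+\beta\Psi_{R\pi}(V),\\
\Psi_R(V\pi^2)&=(1-z_\pi)\Psi_{R\pi}(V\pi^2).
\end{align*}
Hence, for $j=0,1,2$ respectively, $(1-z_\pi)\Psi_{R\pi}(V\pi^j)$ equals
\[
\Psi_R(V)-\alpha\Psi_R(V\pi),\qquad\Psi_R(V\pi)-\beta\Psi_R(V),\qquad\Psi_R(V\pi^2).
\]
By the claim for $R$, the factor in front of $\Psi_R(W)$ in \eqref{claim} turns each of these into a polynomial of degree at most $\deg V_R+2\deg\pi+2\deg R+4$. Since $V_R=W_{R\pi}$, this is the claim for $R\pi$. \qed

\section{The non-Kummer and Kummer settings}

\subsection{Setup and sieving}

Let $d\ge1$, $c\in\F_q^*$ and $A=\lfloor3d/4\rfloor$. We weight the moment by $\overline\chi(c)$, which will serve to prescribe $\chi|_{\F_q^*}$ in the Kummer setting. For $0\ne h\in\F_q[T]$, define the power series
\[
\Phi(h)=\sum_{n\ge0}u^n\sum_{\chi\in\cC_n}\gamma(\chi)\overline\chi(h).
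\]
Applying Lemma \ref{poisson} to the terms of $L_q(1/2,\chi)$ with $\deg f>A$ gives
\begin{equation}\label{split}
\sum_{\chi\in\cC_d}\overline\chi(c)L_q(1/2,\chi)=S_{\mathrm{cube}}+S_{\mathrm{noncube}}+S_{\mathrm{dual}}.
\end{equation}
Here $S_{\mathrm{cube}}$ and $S_{\mathrm{noncube}}$ are the parts of
\[
\sum_{\substack{f\in\M_q\\ \deg f\le A}}|f|^{-1/2}\sum_{\chi\in\cC_d}\chi(c^2f)
\]
in which $f$ is and is not a cube, and
\[
S_{\mathrm{dual}}=\sum_{1\le b<d/4}q^{-b/2}\sum_hw_b(h)\,[u^d]\Phi(ch).
\]
The three terms are estimated in the next three lemmas, proved in Sections \ref{sec-main}--\ref{sec-dual}.

\begin{lem}\label{lem-cube}
We have $S_{\mathrm{cube}}=\zeta_q(3/2)\,[u^d]\mathcal G_c(u)+O(q^{7d/8+\eps d})$, where
\[
\mathcal G_c(u)=\prod_P\Big(1+a_P(c)(1-|P|^{-3/2})u^{\deg P}\Big).
\]
\end{lem}

\begin{lem}\label{lem-noncube}
We have $S_{\mathrm{noncube}}\ll q^{7d/8+\eps d}$.
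\end{lem}

\begin{lem}\label{lem-dual}
We have $S_{\mathrm{dual}}\ll q^{7d/8+\eps d}$.
\end{lem}

For the last of these we need to connect $\Phi$ with $\tilde\Psi$. Set
\[
\Theta(h)=\begin{cases}\tilde\Psi(h,u)\,\overline{\tilde\Psi(h,\bar u)}&\text{in the Kummer setting,}\\ \tilde\Psi(h,u^2)&\text{in the non-Kummer setting.}\end{cases}
\]
With $\eta=1$ in the Kummer setting and $\eta=-1$ in the non-Kummer setting, let
\[
\Delta=(1-q^{5/2}u^3)(1-\eta q^{5/2}u^3),\qquad E_h=\prod_{P\mid h}\big(1-(q^{1/2}u^3)^{\deg P}\big)\big(1-(\eta q^{1/2}u^3)^{\deg P}\big).
\]
Below, $D$ and $D'$ run over $\M_q$, and $\mu$ is the M\"obius function of $\F_q[T]$.

\begin{lem}\label{sieve}
Let $0\ne h\in\F_q[T]$. Then $\Delta E_h\Theta(h)$ is a polynomial of degree at most $4\deg h+8$. Moreover,
\begin{align}
\Theta(h)&=\sum_{(D,h)=1}\lambda(D)u^{2\deg D}\,\Phi(hD),\label{s1}\\
\Phi(h)&=\sum_{(D,h)=1}\mu(D)\lambda(D)u^{2\deg D}\,\Theta(hD),\label{s2}
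\end{align}
where $\lambda$ is a multiplicative function, independent of $h$, with $|\lambda|=\mu^2$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition \ref{rational}. In the non-Kummer setting, note that a prime $P$ of odd degree stays prime in $\F_Q[T]$ and gives the factor $1-(qu^6)^{\deg P}$, while one of even degree splits and gives $(1-(q^{1/2}u^3)^{\deg P})^2$.

By Lemma \ref{gauss}(ii), only square-free moduli contribute to $\tilde\Psi$. In the Kummer setting, a pair of square-free moduli coprime to $h$ is uniquely $(DF_1,DF_2)$, with $D$ square-free and coprime to $h$, and $F_1F_2$ square-free and coprime to $hD$. By Lemma \ref{gauss}(i) and (ii),
\[
G(h,DF_1)\overline{G(h,DF_2)}=G(hD,F_1)\overline{G(hD,F_2)},
\]
so Lemma \ref{gauss}(iii) gives \eqref{s1} with $\lambda=\mu^2$.

In the non-Kummer setting, a square-free modulus coprime to $h$ is uniquely $DF$, with $D\in\M_q$ square-free and coprime to $h$, and $FF^\sigma$ square-free and coprime to $hD$. By Lemma \ref{gauss}(i) and \eqref{real}, the function $\lambda(D)=G(1,D)$ is multiplicative on $\M_q$, and $G(h,DF)=\lambda(D)G(hD,F)$. Again \eqref{s1} follows from Lemma \ref{gauss}(iii).

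To verify \eqref{s2}, substitute \eqref{s1} into its right side. The result is
\[
\sum_{(D',h)=1}\lambda(D')u^{2\deg D'}\Phi(hD')\sum_{D\mid D'}\mu(D)=\Phi(h).\qedhere
\]
\end{proof}

\subsection{The main term}\label{sec-main}

If $\chi\in\cC_d$ has conductor $M$, then
\[
\sum_{\substack{\ell\in\M_q\\ \deg\ell\le A/3}}\frac{\chi(\ell^3)}{|\ell|^{3/2}}=\zeta_q(3/2)\prod_{P\mid M}(1-|P|^{-3/2})+O(q^{-A/6}).
\]
Multiply by $\overline\chi(c)$ and sum over $\chi\in\cC_d$. The products sum to $[u^d]\mathcal G_c(u)$, and by \eqref{count} the errors sum to $O(dq^{d-A/6})=O(dq^{7d/8})$. This proves Lemma \ref{lem-cube}.

\subsection{The contribution from non-cubes}

The following estimate comes from the classical argument which deduces the Lindel\"of bound from the Riemann Hypothesis.

\begin{lem}\label{charsum}
Let $h=c'H$, where $c'\in\F_q^*$ and $H\in\M_q$ is not a cube. Then
\[
\sum_{\chi\in\cC_d}\chi(h)\ll q^{d/2+\eps d}|h|^\eps.
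\]
\end{lem}

\begin{proof}
Let $s_n=\sum_{\deg P=n}a_P(h)$. In the Kummer setting, $s_n=2\re\sum_{\deg\pi=n}\chi_\pi(h)$. In the non-Kummer setting, $s_n=0$ for odd $n$, and $s_n=\sum_{\deg\pi=n/2}\chi_\pi(h)+O(q^{n/2})$ for even $n$, the error accounting for the primes with $\pi=\pi^\sigma$. Since $H$ is not a cube in $\F_Q[T]$ either, \eqref{rec}, \eqref{weil} and the trivial bound give
\[
s_n\ll\min\big(q^n,\deg(h)q^{n/2}\big)\le\deg(h)^{1-\eps}q^{(1+\eps)n/2}.
\]
Now
\[
\sum_{d\ge0}u^d\sum_{\chi\in\cC_d}\chi(h)=\exp\Big(\sum_{n\ge1}s_nu^n\Big)\prod_P\big(1+a_P(h)u^{\deg P}\big)e^{-a_P(h)u^{\deg P}}.
\]
The factors of the product are $1+O(|u|^{2\deg P})$. So the right side is holomorphic for $|u|\le q^{-1/2-\eps}$, and there it is $\ll\exp(O(\deg(h)^{1-\eps}))\ll|h|^\eps$. Cauchy's estimate finishes the proof.
\end{proof}

Summing this bound over $f$ gives $S_{\mathrm{noncube}}\ll q^{(d+A)/2+2\eps d}$, which proves Lemma \ref{lem-noncube}.

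\subsection{The dual term}\label{sec-dual}

For $b\ge1$, $0\ne m\in\F_q[T]$ and $r\in\M_q$, let
\[
\Phi_b(m,r)=q^{-b/2}\sum_{h:\ r\mid h}w_b(h)\Phi(mh).
\]
Then $S_{\mathrm{dual}}=\sum_{1\le b<d/4}[u^d]\Phi_b(c,1)$. We first prove the bound \eqref{intro}, uniformly in $m$ and $r$.

\begin{lem}\label{first}
For all $d\ge0$,
\[
[u^d]\Phi_b(m,r)\ll(q^d|mr|)^\eps\big(q^{5d/6+b/6}+q^{d-b/2}\big).
\]
\end{lem}

\begin{proof}
For $d=0$ this follows from \eqref{w}. For $d\ge1$, put $n=d-b+\deg r$. By \eqref{w}, and Lemma \ref{poisson} with $b-\deg r$ in place of $b$,
\[
[u^d]\Phi_b(m,r)=|r|^{-1/2}q^{-n/2}\sum_{f\in\M_{q,n}}\ \sum_{\chi\in\cC_d}\chi(fm^2r^2).
\]
If $fm^2r^2$ is a constant times a cube, then the cube-free part of $f$ is determined by $mr$. So there are at most $q^{n/3}$ such $f$, and for them we use \eqref{count}. For the other $f$ we use Lemma \ref{charsum}. Since $q^n\le q^d|r|$, the total is
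\[
\ll(q^d|mr|)^\eps\,|r|^{-1/2}\big(q^{d-n/6}+q^{(d+n)/2}\big),
\]
and it remains to insert the value of $n$.
\end{proof}

The degree bound in Lemma \ref{sieve} allows us to discard the term $q^{d-b/2}$.

\begin{prop}\label{second}
For all $b\ge1$ and $d\ge0$, we have $[u^d]\Phi_b(c,1)\ll q^{5d/6+b/6+\eps d}$.
\end{prop}

\begin{proof}
Fix $0<\eps<1/2$. For a formal power series $X=\sum x_nu^n$, put
\[
\|X\|=\sum_n|x_n|\,q^{-(5/6+2\eps)n},\qquad\{X\}_k=\sum_{n\le k}x_nu^n.
\]
Then $\|XY\|\le\|X\|\,\|Y\|$ and $\|\{XY\}_k\|\le\|X\|\,\|\{Y\}_k\|$. As $\eps$ is arbitrary, it suffices to show that $\|\Phi_b(c,1)\|\ll q^{b/6}$.

Let $k(D)=4b+4\deg D+4$. By Lemma \ref{first},
\begin{equation}\label{trunc}
\big\|\{\Phi_b(m,r)\}_{k(D)}\big\|\ll|mr|^\eps\big(q^{b/6}+q^{k(D)/6-b/2}\big)\ll|mr|^\eps\,q^{b/6}|D|^{2/3}.
\end{equation}
We will express $\Phi_b(c,1)$ through these truncations.

If $h\ne0$ and $\deg h<b$, then $\Delta E_{hD}\Theta(chD)$ is a polynomial of degree at most $k(D)$ by Lemma \ref{sieve}, so
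\[
\Delta\Theta(chD)=E_{hD}^{-1}\,\big\{\Delta E_{hD}\Theta(chD)\big\}_{k(D)}.
\]
Insert this in \eqref{s2}, and expand $\Theta(chD)$ inside the braces by \eqref{s1}. Since $\lambda(DD')=0$ unless $(D,D')=1$, we obtain
\begin{equation}\label{key}
\Delta\Phi(ch)=\sum_{\substack{D,D'\\(DD',h)=1}}\mu(D)\lambda(DD')\,\frac{u^{2\deg D}}{E_DE_h}\,\Big\{\Delta E_DE_h\,u^{2\deg D'}\Phi(cDD'h)\Big\}_{k(D)}.
\end{equation}
Apart from the argument of $\Phi$, the polynomial $h$ occurs on the right in three places, and each is a sum over its monic divisors:
\[
E_h^{-1}=\sum_{r_1\mid h}\nu_-(r_1),\qquad E_h=\sum_{r_2\mid h}\nu_+(r_2),\qquad\mathbf 1_{(DD',h)=1}=\sum_{r_3\mid(DD',h)}\mu(r_3),
\]
where $\nu_\pm(r)=\mu^2(r)\prod_{P\mid r}(E_P^{\pm1}-1)$. Multiply \eqref{key} by $q^{-b/2}w_b(h)$ and sum over $h$. Because $k(D)$ does not depend on $h$, this sum passes inside the braces. With $r=\lcm(r_1,r_2,r_3)$, we get
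\begin{multline}\label{key2}
\Phi_b(c,1)=\sum_{D,D'}\ \sum_{r_1,r_2}\ \sum_{r_3\mid DD'}\mu(D)\lambda(DD')\mu(r_3)\,\frac{u^{2\deg D}\,\nu_-(r_1)}{\Delta E_D}\\
\times\Big\{\Delta E_D\,\nu_+(r_2)\,u^{2\deg D'}\,\Phi_b(cDD',r)\Big\}_{k(D)}.
\end{multline}
This is an identity of formal power series. Each power of $u$ occurs in only finitely many terms, since $\Phi_b(m,r)=0$ when $\deg r\ge b$.

It remains to take norms. We have $\|q^{5/2}u^3\|=q^{-6\eps}<1$, so $\|\Delta^{\pm1}\|\ll1$. We also have $\|(q^{1/2}u^3)^{\deg P}\|\le|P|^{-2}$, so $\|E_P^{\pm1}-1\|\ll|P|^{-2}$. Hence
\[
\sum_{r\in\M_q}\|\nu_\pm(r)\|\,|r|^\eps\le\prod_P\big(1+O(|P|^{\eps-2})\big)\ll1,
\]
and in particular $\|E_D^{\pm1}\|\ll1$ uniformly in $D$. Finally, $\|u^{2\deg D}\|=|D|^{-5/3-4\eps}$, and the divisor bound gives $\sum_{r_3\mid DD'}|r_3|^\eps\ll|DD'|^{2\eps}$. Applying these bounds and \eqref{trunc} to \eqref{key2}, we find
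\[
\|\Phi_b(c,1)\|\ll q^{b/6}\sum_{D,D'}|D|^{2/3}\,|DD'|^{-5/3-\eps}\ll q^{b/6}.\qedhere
\]
\end{proof}

Summing over $b<d/4$ gives $S_{\mathrm{dual}}\ll q^{5d/6+d/24+\eps d}=q^{7d/8+\eps d}$, which proves Lemma \ref{lem-dual}. Together with \eqref{split} and Lemmas \ref{lem-cube} and \ref{lem-noncube}, this shows that in both settings
\begin{equation}\label{moment}
\sum_{\chi\in\cC_d}\overline\chi(c)L_q(1/2,\chi)=\zeta_q(3/2)\,[u^d]\mathcal G_c(u)+O\big(q^{7d/8+\eps d}\big).
\end{equation}

\subsection{The proof of Theorem \ref{thm-nK}}

Every element of $\F_q^*$ is a cube, so the characters of genus $g$ are those in $\cC_{g+2}$. Take $d=g+2$ and $c=1$ in \eqref{moment}, and put $x=u^2$. Counting the square-free polynomials in $\M_{q^2}$ gives
\[
\prod_{\deg P\ \mathrm{odd}}(1+x^{\deg P})\prod_{\deg P\ \mathrm{even}}(1+x^{\deg P/2})^2=\frac{1-q^2x^2}{1-q^2x}.
\]
Since $a_P(1)$ is $2$ for $P$ of even degree and $0$ otherwise, it follows that
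\[
\mathcal G_1(u)=\frac{1-q^2x^2}{1-q^2x}\,\mathcal A(x).
\]
The only pole in $|x|<1/q$ is at $x=q^{-2}$. So the coefficient of $x^{d/2}$ is
\[
(1-q^{-2})\,\mathcal A(q^{-2})\,q^d+O(q^{d/2+\eps d}).
\]
As $1-q^{-2}=1/\zeta_q(3)$, the theorem follows. \qed

\subsection{The proof of Theorem \ref{thm-K}}

The characters in the theorem are those $\chi\in\cC_d$, with $d=g+1$, that restrict to $\chi_3$. Choose $c\in\F_q^*$ with $\chi_3(c)=\xi$. Then $\frac13\sum_{j=0}^2\xi^j\,\overline\chi(c^j)$ is $1$ if $\chi|_{\F_q^*}=\chi_3$ and $0$ otherwise. By \eqref{rec} we have $a_P(c^j)=\xi^{j\deg P}+\xi^{-j\deg P}$, so
\[
\mathcal G_{c^j}(u)=\frac{\mathcal D(\xi^ju,\xi^{-j}u)}{(1-q\xi^ju)(1-q\xi^{-j}u)}.
\]
Since $\mathcal G_{c^2}=\mathcal G_c$ and $\xi+\xi^2=-1$, equation \eqref{moment} shows that the sum in the theorem is
\[
\frac{\zeta_q(3/2)}3\,[u^d]\big(\mathcal G_1(u)-\mathcal G_c(u)\big)+O\big(q^{7d/8+\eps d}\big).
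\]
In the disc $|u|<q^{-1/2}$, the only singularity of $\mathcal G_1$ is a double pole at $1/q$, and $\mathcal G_c$ is holomorphic apart from at most simple poles at $\xi^{\pm1}/q$. Therefore
\begin{align*}
[u^d]\mathcal G_1(u)&=q^d\Big((d+1)\mathcal D(\tfrac1q,\tfrac1q)-\frac1q\,\frac{d}{dx}\mathcal D(x,x)\Big|_{x=1/q}\Big)+O(q^{d/2+\eps d}),\\
[u^d]\mathcal G_c(u)&=2q^d\,\re\frac{\xi^d\,\mathcal D(\frac1q,\frac\xi q)}{1-\xi}+O(q^{d/2+\eps d}).
\end{align*}
Setting $d=g+1$ gives the stated values of $C_{\mathrm K,1}$ and $C_{\mathrm K,2}$. \qed

\end{document}
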